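\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\capa}{Cap}

\title{The mixing rate of a symmetric Markov process\\ is the tail of its hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"ocherbach, Loukianov and Loukianova proved that, for symmetric diffusions, a hitting-time moment of order $a>1$ implies a Nash inequality with decay rate $t^{-a}$, which in turn implies moments of order $a-\eps$. We compare the decay rate and the hitting-time tail directly. Let $\alpha(t)$ be the strong mixing coefficient of a stationary symmetric Hunt process, which is also its optimal $L^\infty\to L^2$ decay rate. Let $H(t)$ be the supremum, over closed sets of measure at least $1/3$, of the probability of avoiding the set up to time $t$. With no further hypothesis,
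$\frac1{15}H(9t)\le\alpha(t)\le81H(t/7)$ for all $t>0$. If the process is mixing and has no spectral gap, all four constants can be replaced by $1+o(1)$. For logarithmic, polynomial and stretched exponential rates, $\alpha(t)/H(t)\to1$. For elliptic diffusions, a single ball can replace the supremum in these asymptotic statements. We also determine exactly which hitting-time condition corresponds to the Nash inequality, for every $a>0$ and also for processes with jumps.
\end{abstract}

\section{Introduction}

Let $X$ be a conservative Hunt process on a locally compact separable metric space $E$, symmetric with respect to a probability measure $\mu$. Let $(P_t)$ be its semigroup and $(\cE,\cF)$ its Dirichlet form, and write $\cE(f)=\cE(f,f)$. Put
\[
\alpha(t)=\sup_{0\le f\le1}\Var_\mu(P_{t/2}f).
\]
Thus $\alpha(2t)$ is the best constant in $\Var_\mu(P_tf)\le \alpha(2t)\Osc(f)^2$. By symmetry and Cauchy--Schwarz, $\alpha(t)$ is also Rosenblatt's strong mixing coefficient $\sup_{A,B}|\PP_\mu(X_0\in A,X_t\in B)-\mu(A)\mu(B)|$. For closed $A$ and $0<p<1$ put
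\[
T_A=\inf\{t\ge0:X_t\in A\},\qquad h_A(t)=\PP_\mu(T_A>t),\qquad
H_p(t)=\sup_{A\text{ closed},\ \mu(A)\ge p}h_A(t).
\]
For $a>0$, the Nash inequality of order $(a+1)/a$ is
\begin{equation}\tag{N$_a$}\label{N}
\Var_\mu(f)\le C\,\cE(f)^{\frac a{a+1}}\Osc(f)^{\frac2{a+1}}\qquad\text{for all bounded }f\in\cF .
\end{equation}
By Liggett \cite{Lig}, it is equivalent to $\alpha(t)=O(t^{-a})$.

\subsection{Previous results}

The main result of L\"ocherbach, Loukianov and Loukianova \cite{LLL} is that, for $a>1$,
\begin{equation}\label{old}
\EE_\mu T^a<\infty\ \Longrightarrow\ \text{\eqref{N}}\ \Longrightarrow\ \EE_\mu T^{a-\eps}<\infty .
\end{equation}
The first implication is proved for one-dimensional diffusions, and for local forms with a carr\'e du champ, a cutoff function and a local Poincar\'e inequality. The second is proved for any closed set $K$ of positive measure, and its proof gives $h_K(t)=O(t^{-a})$. The other results on this question that we know of fall into three groups.

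\emph{Functional inequalities.} For hypoelliptic diffusions, Cattiaux, Guillin and Zitt \cite{CGZ} derive from polynomial moments a weak Poincar\'e inequality with an implicit rate. The exponential case is treated in \cite{CGZ,Kul}, and stronger inequalities in \cite{CG}. For the relation between weak Poincar\'e inequalities, decay rates and conductance, see \cite{RW,ALPW}.

\emph{Regeneration and drift conditions.} For Harris chains, summability of mixing coefficients is tied to moments of regeneration times; see \cite{Bol}, \cite[Ch.~9]{Rio}, and \cite{Mao} for countable chains. Drift conditions give upper bounds \cite{DFG} and lower bounds \cite{BM} on convergence rates, whose exponents match in many models. When a renewal structure is available, renewal theory gives exact asymptotics for correlations of suitable observables \cite{Sar,Gou}.

\emph{Hitting times of large sets.} For finite reversible chains these determine, up to constants, the mixing time \cite{Oli,PS,BHP} and the relaxation time \cite{Her}. Both times are infinite when there is no spectral gap.

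\subsection{New results}

The first theorem needs no local Poincar\'e inequality, small set, irreducibility or path continuity, and no regularity of the rate.

\begin{theorem}\label{A}
For every $t>0$ and every closed set $A$ with $\mu(A)>0$,
\[
h_A\Big(\frac{3t}{\mu(A)}\Big)\le\frac{5\,\alpha(t)}{\mu(A)},\qquad\qquad \alpha(7t)\le81\,H_{1/3}(t).
\]
Hence $\frac1{15}H_{1/3}(9t)\le\alpha(t)\le81H_{1/3}(t/7)$. In particular, for every $a>0$, \eqref{N} holds if and only if $H_{1/3}(t)=O(t^{-a})$.
\end{theorem}

Our main theorem removes the constants. It also allows a single set $K$, under the local heat kernel bound
\begin{equation}\tag{B}\label{Bd}
P_{s_0}(x,\cdot)\le M\mu\quad\text{for all }x\in K,\text{ for some }s_0>0,\ M\ge1 .
\end{equation}
This holds for finite sets in an irreducible countable chain, since $P_t(x,y)\le\mu(y)/\mu(x)$. It holds for closed balls when $X$ is a diffusion on $\R^d$ with smooth elliptic generator: for $f\ge0$, the parabolic Harnack inequality gives $\sup_KP_1f\le C\inf_KP_2f\le C\mu(f)/\mu(K)$.

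\begin{theorem}\label{B}
Suppose that $\alpha(t)\to0$ and that there is no spectral gap. Let $H$ be either
\begin{itemize}
\item $H_p$, for any $p\in(0,1)$; or
\item $h_K$, for any closed set $K$ with $\mu(K)>0$ that satisfies \eqref{Bd}.
\end{itemize}
\textup{(a)} For every $\eps>0$ and all sufficiently large $t$,
\[
\alpha((1+\eps)t)\le(1+\eps)H(t)\qquad\text{and}\qquad H((1+\eps)t)\le(1+\eps)\alpha(t).
\]
Moreover $\log\alpha(t)/\log H(t)\to1$.

\noindent\textup{(b)} If $G=\alpha$ or $G=H$ satisfies
\begin{equation}\tag{R}\label{Reg}
\limsup_{t\to\infty}\frac{\log G(2t)}{\log G(t)}<2,
\end{equation}
then
\[
\lim_{t\to\infty}\frac{\alpha(t)}{H(t)}=1 .
\]
\end{theorem}

The ratio in \eqref{Reg} is always at most $2$. The condition holds whenever $-\log G(t)\asymp t^\gamma L(t)$ with $0\le\gamma<1$ and $L$ slowly varying (see Section~\ref{prelim}). So it covers logarithmic rates, every rate lying between two negative powers of $t$, and stretched exponential rates. It cannot be omitted (Section~\ref{ex2}).

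The third theorem closes the gap in \eqref{old} under local hypotheses weaker than those of \cite{LLL}. We take elements of $\cF$ quasi-continuous and set
\[
\cF_K=\{f\in\cF:f=0\text{ q.e.\ on }K\},\qquad
\capa(K)=\inf\{\cE(g)+\mu(g^2):1-g\in\cF_K\}\in[\mu(K),1].
\]
Say that closed sets $K_1,\dots,K_m$ satisfy (P) if there is $\kappa>0$ such that every bounded $f\in\cF$ can be written as
\begin{equation}\tag{P}\label{P}
f=c+g+\sum_{i=1}^m v_i,\qquad c\in\R,\quad v_i\in\cF_{K_i},\quad \mu(g^2)+\sum_{i=1}^m\cE(v_i)\le\kappa\,\cE(f).
\end{equation}
Proposition~\ref{checkP} shows that \eqref{P} holds in both settings of \cite{LLL}. It also holds for a compact set $K$ and any Feller process, with or without jumps, that satisfies a local Poincar\'e inequality on a neighbourhood of $K$.

\begin{theorem}\label{C}
Let $a>0$, and let $K_1,\dots,K_m$ be closed sets of positive capacity satisfying \eqref{P}. Then
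\begin{align*}
\text{\eqref{N}}\quad&\Longleftrightarrow\quad \sup_{t>0}t^a\,\PP_\mu(T_{K_i}>t)<\infty\ \text{ for all }i,\\
\int_0^\infty t^{a-1}\alpha(t)\,dt<\infty\quad&\Longleftrightarrow\quad \EE_\mu T_{K_i}^a<\infty\ \text{ for all }i .
\end{align*}
The implications $\Rightarrow$ do not require \eqref{P}. The implications $\Leftarrow$ do not require positive capacity.
\end{theorem}

Thus the Nash inequality corresponds exactly to a weak moment of order $a$.

To our knowledge, Theorems~\ref{A} and~\ref{B} are new even for diffusions, and Theorem~\ref{C} is new apart from the cases described above. Section~\ref{ex3} shows that no criterion that is stable under bounded changes of the Dirichlet form can reach the precision of Theorem~\ref{A}.

We use two ideas from earlier work. Building a large ``good set'' from a maximal inequality is due to Basu, Hermon and Peres \cite{BHP}. The construction in Section~\ref{fill} is a variant of the filling scheme of Chacon--Ornstein and Rost \cite{Rost}. The main new steps are the renewal inequality \eqref{renew}, which needs no regeneration, and the bootstrap in Lemma~\ref{boot}.

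\section{Preliminaries}\label{prelim}

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$, and $Q_tf=P_tf-\mu(f)$. Since $\langle g,Q_tf\rangle=\langle Q_{t/2}g,Q_{t/2}f\rangle$, we have
\begin{equation}\label{cov}
|\langle g,Q_tf\rangle|\le\alpha(t),\qquad \mu\big((Q_tf)_\pm\big)\le\alpha(t)\qquad(0\le f,g\le1).
\end{equation}
By density, the supremum defining $\alpha$ may be restricted to continuous $f$.

We use the following standard facts; see \cite{FOT}, and \cite{CF} for the transfer to forms that are only quasi-regular. For closed $A$, the killed semigroup $P^A_tf(x)=\EE_x[f(X_t);T_A>t]$ is symmetric, with Dirichlet form $(\cE,\cF_A)$. So $u_t=P^A_t1$ satisfies $h_A(s+t)=\langle u_s,u_t\rangle$. Also
\begin{equation}\label{form}
\cE(f,g)=\lim_{t\downarrow0}\frac1{2t}\EE_\mu\big[(f(X_t)-f(X_0))(g(X_t)-g(X_0))\big]\qquad(f,g\in\cF).
\end{equation}
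Normal contractions operate on $\cF$, and its bounded elements form an algebra.

\paragraph{The maximal inequality.}
For bounded $g$ and $q>1$, the Rota--Stein inequality \cite{Stein} states that $\|\sup_{s\in\mathbb Q_+}|P_sg|\|_q\le\frac q{q-1}\|g\|_q$. Indeed, $N_s=P_sg(X_s)=\EE_\mu[g(X_0)\mid X_v,v\ge s]$ is a backward martingale and $P_{2s}g(X_0)=\EE_\mu[N_s\mid X_0]$, so this follows from Doob's inequality.

If $f:E\to[0,1]$ is continuous, then $s\mapsto Q_sf(x)$ is right-continuous. Taking $g=Q_tf$ and using $|g|\le1$ and \eqref{cov}, we get
\begin{equation}\label{max}
\|f^*_t\|_q\le\frac q{q-1}\,(2\alpha(t))^{1/q},\qquad\text{where }f_t^*=\sup_{s\ge t}|Q_sf|.
\end{equation}

\paragraph{Rates.}
Call $G$ a \emph{rate} if it is a supremum of Laplace transforms of measures on $[0,\infty)$ of mass at most $1$. By the spectral theorem, $\alpha$, $h_A$ and $H_p$ are rates. A rate is non-increasing, log-convex and lower semicontinuous, hence continuous on $[0,\infty)$. It satisfies
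\begin{equation}\label{lc}
G(xt)\le G(t)^x\quad(0<x\le1),\qquad G(s)G(t)\le G(s+t).
\end{equation}
The first inequality is H\"older's, and it implies the second.

Set $\widehat G(s)=\sqrt{G(2s)}$ for $s\ge0$, and $\widehat G(s)=1$ for $s<0$. Then $\widehat G$ also satisfies \eqref{lc} on $[0,\infty)$, and
\begin{equation}\label{hat}
\widehat\alpha(s)=\sup_{0\le f\le1}\|Q_sf\|\quad(s\ge0),\qquad
\widehat h_A(s)=\|\PP_\cdot(T_A>s)\|\quad(s\in\R).
\end{equation}

Call a rate \emph{slow} if $G>0$, $G(t)\to0$ and $t^{-1}\log G(t)\to0$. By log-convexity, a slow rate is strictly decreasing, and $G(t+r)/G(t)\to1$ for each fixed $r$. For $\rho\in(0,1)$, its \emph{grid of ratio $\rho$} is the sequence $0=t_0<t_1<\cdots$ defined by $G(t_j)=G(0)\rho^j$. We have
\begin{equation}\label{grid}
G(t_n-t_j)\le\rho^{\,n-j}\quad(j\le n),\qquad t_n-t_{n-1}\to\infty .
\end{equation}

Under the hypotheses of Theorem~\ref{B}, $\alpha$ is slow. Otherwise log-convexity would give $\alpha(t)\le Ce^{-ct}$ with $c>0$. The spectral measure of $f-\mu(f)$ would then vanish on $[0,c)$ for all bounded $f$, which is a spectral gap.

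Finally we check the sufficient condition for \eqref{Reg}. Suppose that $\Lambda=-\log G\asymp t^\gamma L(t)$ with $\gamma<1$. For some large fixed $k$ we have $\Lambda(t/k)\ge\frac2k\Lambda(t)$ for all large $t$. By concavity,
\[
(1-\tfrac1k)\big(\Lambda(2t)-\Lambda(t)\big)\le\Lambda(t)-\Lambda(t/k)\le(1-\tfrac2k)\Lambda(t),
\]
and \eqref{Reg} follows.

\paragraph{Weak Poincar\'e profiles.} Define the non-increasing, $[0,1]$-valued functions
\[
\beta(s)=\sup_{f\in\cF,\ 0\le f\le1}\big(\Var_\mu f-s\cE(f)\big),\qquad
\beta_A(s)=\sup_{f\in\cF_A,\ 0\le f\le1}\big(\|f\|^2-s\cE(f)\big).
\]
The next lemma is a standard argument; compare \cite{Lig,RW}.

\begin{lemma}\label{wpi}
Let $(G,b)$ be $(\alpha,\beta)$ or $(h_A,\beta_A)$. For $s>0$ and $t,t'\ge0$,
\[
b(s)\le e^{t/s}G(t),\qquad G(t+t')\le b(s)+e^{-t/s}G(t').
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=\langle f,Q_tf\rangle$ in the first case and $\phi(t)=\langle f,P^A_tf\rangle$ in the second. Then $G(t)=\sup_{0\le f\le1}\phi(t)$.

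If $f$ is admissible in the definition of $b$, then $\phi$ is the Laplace transform of a measure with mass $\phi(0)$ and first moment $\cE(f)$. If $\phi(0)>s\cE(f)$, Jensen's inequality gives $\phi(t)\ge\phi(0)e^{-t/s}$. This proves the first bound.

For any $0\le f\le1$, apply the definition of $b$ to $P_{t/2}f$, respectively $P^A_{t/2}f$. This gives $\phi(t)+s\phi'(t)\le b(s)$ for $t>0$. Integration gives the second bound.
\end{proof}

\section{Proof of Theorem \ref{A}}

In each direction we first prove a bound that loses a power, and then remove the loss. Fix $t>0$.

\paragraph{From mixing to hitting.}
Let $p=\mu(A)$. For $f\in\cF_A$ we have $\mu(f)^2\le(1-p)\|f\|^2$, so $p\|f\|^2\le\Var_\mu f$. Hence $\beta_A(s/p)\le\beta(s)/p$. With $z=e^{t/s}$, Lemma~\ref{wpi} gives
\[
h_A(t/p)\le\beta_A(s/p)+z^{-1}\le z\alpha(t)/p+z^{-1}.
\]
The resulting bound holds for all $z>1$, and trivially for $0<z\le1$. Minimising over $z$ gives $h_A(t/p)^2\le4\alpha(t)/p$. With $u=P^A_{t/p}1$, \eqref{cov} now gives
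\[
h_A(3t/p)\le h_A(2t/p+t)=\langle u,P^A_tu\rangle\le\langle u,P_tu\rangle\le h_A(t/p)^2+\alpha(t)\le5\alpha(t)/p .
\]

\paragraph{From hitting to mixing.}
Let $h=H_{1/3}(t)<1$. Take $f\in\cF$ with $0\le f\le1$, and let $c$ be a median of $f$. By inner regularity there are closed sets $A_+\subset\{f\le c\}$ and $A_-\subset\{f\ge c\}$ of measure at least $1/3$. The functions $f_\pm=(f-c)_\pm$ lie in $\cF_{A_\pm}$ and are bounded by $1-c$ and $c$ respectively. By \eqref{form}, $\cE(f_+)+\cE(f_-)\le\cE(f)$. Lemma~\ref{wpi} gives
\[
\Var_\mu f\le\|f_+\|^2+\|f_-\|^2\le s\cE(f)+\big((1-c)^2+c^2\big)e^{t/s}h .
\]
So $\beta(s)\le e^{t/s}h$. Since $\alpha(0)\le\frac14$, the lemma gives $\alpha(3t)\le zh+\frac14z^{-3}$ for all $z>1$. If $h=0$, let $z\to\infty$ and we are done. Otherwise take $z=h^{-1/4}$ to get $\alpha(3t)\le\frac54h^{3/4}$.

Now let $f:E\to[0,1]$ be continuous. By \eqref{max} with $q=3/2$,
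\[
\mu\big(f^*_{3t}>8\sqrt h\big)\le\frac{3^{3/2}\cdot\frac52h^{3/4}}{8^{3/2}h^{3/4}}<\frac23 .
\]
So there is a closed set $B$ with $\mu(B)\ge1/3$ on which $f^*_{3t}\le8\sqrt h$. On $\{T_B\le t/2\}$ we have $X_{T_B}\in B$ and $7t/2-T_B\ge3t$. The strong Markov property gives
\[
|Q_{7t/2}f(x)|\le\PP_x(T_B>t/2)+8\sqrt h .
\]
By \eqref{hat}, $\|Q_{7t/2}f\|\le9\sqrt h$. Hence $\alpha(7t)\le81h$.\qed

\section{Proof of Theorem \ref{B}}

Both directions reduce to one kind of convolution inequality. For a rate $F$ and a slow rate $G$, write $F\preceq G$ if $G$ has a grid $(t_j)$ with the following property. For every $\delta\in(0,1)$ there is $C_\delta$ such that, for all $s\ge0$ and all integers $\ell\ge0$,
\begin{equation}\label{dom}
\widehat F(s)\le\widehat G(s-t_\ell)+C_\delta\sum_{j\ge\ell}G(t_j)^{1-\delta}\,\widehat G(s-t_j).
\end{equation}

\begin{lemma}\label{abs}
Suppose that $F\preceq G$.
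\begin{itemize}
\item[(i)] For every $\eps>0$, $F((1+\eps)t)\le(1+\eps)G(t)$ for all large $t$.
\item[(ii)] If $G$ satisfies \eqref{Reg}, then $\limsup_{t\to\infty}F(t)/G(t)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $\delta$, the numbers $\sigma_\ell=C_\delta\sum_{j\ge\ell}G(t_j)^\delta$ tend to $0$, because the series is geometric.

(i) We may assume $\eps\le1$. Define $\delta$ by $(1-2\delta)(1+\eps)=1$. Put $s=(1+\eps)t$ and $z=\widehat G(t)$. We claim that
\[
G(v)^{1-2\delta}\,\widehat G(s-v)\le z\qquad\text{for all }v\ge0 .
\]
For $v\le\eps t$ this follows from monotonicity. For $v=yt$ with $\eps\le y\le1+\eps$, \eqref{lc} gives $G(v)\le G(2t)^{y/2}=z^y$ and $\widehat G(s-v)\le z^{1+\eps-y}$. The left side is then at most $z^{1+\eps-2\delta y}\le z$. For $v>s$ it is at most $G(s)^{1-2\delta}\le z$. This proves the claim.

For $t\ge t_\ell/\eps$, \eqref{dom} now gives $\widehat F((1+\eps)t)\le(1+\sigma_\ell)\widehat G(t)$. Choose $\ell$ with $(1+\sigma_\ell)^2\le1+\eps$ and square.

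(ii) By \eqref{Reg} there is $\delta\in(0,\frac12)$ with $\widehat G(v)\ge G(v)^{1-2\delta}$ for all large $v$. Also $\widehat G(s-v)\widehat G(v)\le\widehat G(s)$ for all $s,v\ge0$, by \eqref{lc} if $v\le s$ and by monotonicity if $v>s$. So for large $\ell$, \eqref{dom} gives
\[
\widehat F(s)\le\widehat G(s-t_\ell)+\sigma_\ell\,\widehat G(s).
\]
Since $G$ is slow, $\widehat G(s-t_\ell)/\widehat G(s)\to1$ as $s\to\infty$. Let $s\to\infty$ and then $\ell\to\infty$.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{B}. Thus $\alpha$ is slow, and $H(t)\to0$ by Theorem~\ref{A}. We prove $H\preceq\alpha$ and $\alpha\preceq H$.

\subsection{Hitting is dominated by mixing}\label{fill}

\begin{proposition}\label{lower}
$H\preceq\alpha$.
\end{proposition}

\begin{proof}
Since $h_K\le H_p$ for $p\le\mu(K)$, it suffices to treat $H=H_p$. Let $(t_j)$ be the grid of $\alpha$ of ratio $\rho=1-p/2$. Fix a closed set $A$ with $\mu(A)\ge p$, and put $u_t=P^A_t1$.

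We kill on $A$ only at the grid times, and we cap the amount removed at each point by the current mean. Define $w_0=1$ and
\[
m_n=\mu(w_n),\qquad k_n=\1_A\min(w_n,m_n),\qquad w_{n+1}=P_{t_{n+1}-t_n}(w_n-k_n).
\]
Then $0\le w_n\le1$ and $0\le k_n\le m_n$. The function $u_{t_n}$ vanishes on $A$, while $w_n-k_n$ is nonnegative and equals $w_n$ off $A$. So $u_{t_n}\le w_n$ implies $u_{t_n}\le w_n-k_n$. By induction,
\begin{equation}\label{super}
u_s\le P_{s-t_n}(w_n-k_n)\qquad(t_n\le s\le t_{n+1}).
\end{equation}

\emph{Step 1: decay of $m_n$.} Unrolling the recursion gives $w_n=m_n-\sum_{j<n}Q_{t_n-t_j}k_j$. By \eqref{cov},
\[
\mu\big((m_n-w_n)_+\big)\le\sum_{j<n}m_j\,\alpha(t_n-t_j).
\]
We have $k_n=\1_A\big(m_n-(m_n-w_n)_+\big)$ and $m_{n+1}=m_n-\mu(k_n)$. Therefore
\begin{equation}\label{renew}
m_{n+1}\le(1-p)\,m_n+\sum_{j<n}m_j\,\alpha(t_n-t_j).
\end{equation}
Fix $\delta\in(0,1)$ and let $\theta=\rho^{1-\delta}>\rho$. By \eqref{grid} and dominated convergence,
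\[
\sum_{j<n}\theta^{\,j-n}\alpha(t_n-t_j)\le\sum_{i\ge1}\theta^{-i}\min\big(\rho^i,\alpha(t_n-t_{n-1})\big)\longrightarrow0 .
\]
Choose $N$, independent of $A$, such that the left side is at most $p/2$ for $n\ge N$. We claim that $m_j\le\theta^{\,j-N}$ for all $j$. This is clear for $j\le N$. If it holds up to some $n\ge N$, then \eqref{renew} gives $m_{n+1}\le(1-p/2)\theta^{\,n-N}\le\theta^{\,n+1-N}$. Hence
\begin{equation}\label{mj}
m_j\le C_\delta\,\alpha(t_j)^{1-\delta}\qquad(j\ge0),
\end{equation}
with $C_\delta$ independent of $A$.

\emph{Step 2: proof of \eqref{dom}.} If $s<t_\ell$, the first term in \eqref{dom} is $1$ and there is nothing to prove. Otherwise let $n\ge\ell$ satisfy $t_n\le s<t_{n+1}$. The right side of \eqref{super} has mean $m_{n+1}$, so it equals
\[
m_{n+1}+Q_{s-t_\ell}w_\ell-\sum_{j=\ell}^nQ_{s-t_j}k_j .
\]
Take $L^2$ norms, and use \eqref{hat} and $\widehat\alpha(s-t_{n+1})=1$. This gives
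\[
\widehat h_A(s)\le\widehat\alpha(s-t_\ell)+\sum_{j=\ell}^{n+1}m_j\,\widehat\alpha(s-t_j).
\]
Insert \eqref{mj} and take the supremum over $A$.
\end{proof}

\subsection{Mixing is dominated by hitting}

Put $\psi(y)=y\,(3+\log(1/y))^3$, an increasing function on $(0,1]$. The next lemma finds a set on which $Q_sf$ is almost as small as its $L^1$ bound, for all $s$ at once.

\begin{lemma}\label{good}
There is a constant $D$ with the following property. For every continuous $f:E\to[0,1]$ there is a closed set $B$ with $h_B\le H$ and
\[
|Q_sf(x)|\le D\,\psi(\alpha(s))\qquad\text{for all }x\in B,\ s\ge0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $H=h_K$, and take $B=K$. For $x\in K$ and $s\ge s_0$, \eqref{Bd}, \eqref{cov} and \eqref{lc} give
\[
|Q_sf(x)|=|P_{s_0}Q_{s-s_0}f(x)|\le M\alpha(s-s_0)\le M\alpha(s)/\alpha(s_0).
\]
For $s<s_0$ the last expression is at least $1$, so it still bounds $|Q_sf(x)|$. Take $D=M/\alpha(s_0)$.

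Suppose now that $H=H_p$. Let $(\tau_k)$ be the grid of $\alpha$ of ratio $1/e$, so that $2\alpha(\tau_k)\le e^{-k}$. Apply \eqref{max} with $q=(k+2)/(k+1)$. Since $k/q\ge k-1$, we get $\mu(f^*_{\tau_k})\le(k+2)e^{1-k}$. By Markov's inequality and $\sum_{k\ge0}(k+2)^{-2}<1$, the set
\[
\Big\{x:\ f^*_{\tau_k}(x)\le\frac{(k+2)^3e^{1-k}}{1-p}\ \text{ for all }k\ge0\Big\}
\]
has measure greater than $p$. Let $B$ be a closed subset of it with $\mu(B)\ge p$. For $\tau_k\le s\le \tau_{k+1}$ we have $\psi(\alpha(s))\ge\alpha(0)e^{-k-1}(k+3)^3$. So we may take $D=e^2/((1-p)\alpha(0))$.
\end{proof}

Let $0\le r_0<r_1<\cdots$ tend to infinity, let $s\ge0$, and let $f$ and $B$ be as in the lemma. The strong Markov property at $T_B$ gives
\[
|Q_sf(x)|\le\PP_x(T_B>s-r_0)+D\sum_{j:\,r_j\le s}\psi(\alpha(r_j))\,\PP_x(r_j\le s-T_B<r_{j+1}).
\]
The last probability is at most $\PP_x(T_B>s-r_{j+1})$. Taking $L^2$ norms and then the supremum over $f$, we obtain
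\begin{equation}\label{key}
\widehat\alpha(s)\le\widehat H(s-r_0)+D\sum_{j:\,r_j\le s}\psi(\alpha(r_j))\,\widehat H(s-r_{j+1}).
\end{equation}
Since $\alpha(r)=\widehat\alpha(r/2)^2$, the right side is quadratic in $\widehat\alpha$ up to logarithms. This allows a bootstrap.

\begin{lemma}\label{boot}
For every $\delta>0$ we have $\widehat H(t)>\widehat\alpha(t)^{1+\delta}$ for all large $t$.
\end{lemma}

\begin{proof}
Let $\omega(x)=e^{-x}(1+x)^{-3}$. There is an absolute constant $C$ such that, for $x\ge0$ and $0<\eta<1$,
\begin{equation}\label{om}
\omega(x)\le C\omega(x+2),\qquad\sum_{0\le j\le x}\omega(j)\omega(x-j)\le C\omega(x),\qquad
\psi\big(\eta^2\omega(x/2)^2\big)\le C\eta^{3/2}\omega(x).
\end{equation}
The first bound is clear. For the second, one of $j$ and $x-j$ is at least $x/2$. For the third, $y=\eta^2\omega(x/2)^2$ satisfies $y\le64\eta^2e^{-x}(1+x)^{-6}$ and $3+\log(1/y)\le4(1+x)(1+\log(1/\eta))$. Fix $\eta\in(0,1)$ so small that
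\[
C\eta^2+C^3D\eta^{3/2}\le\eta .
\]

Suppose that $\widehat H(t)\le\widehat\alpha(t)^{1+\delta}$ for arbitrarily large $t$. For such $t$, define the real numbers $n=\log(1/\widehat\alpha(t))$ and $r=t/n$. Since $\alpha$ is slow, both tend to infinity with $t$. By monotonicity and \eqref{lc},
\[
\widehat H(xr)\le\min\big(\widehat H(r),e^{-(1+\delta)x}\big)\qquad(1\le x\le n).
\]
Now $\widehat H(r)\to0$ and $\widehat\alpha(r)\to0$, while $e^{-(1+\delta)x}/\omega(x)\to0$ as $x\to\infty$. So we can fix one such $t$ for which $n\ge3$ and
\begin{equation}\label{start}
\widehat\alpha(r)\le\eta\,\omega(3),\qquad\widehat H(xr)\le\eta^2\omega(x)\quad(1\le x\le n).
\end{equation}
It follows that
\begin{equation}\label{shift}
\widehat H((y-1)r)\le C\omega(y)\qquad(0\le y\le n).
\end{equation}
For $y\ge2$ this follows from \eqref{start} and \eqref{om}, and for $y<2$ from $1=\omega(0)\le C\omega(2)$.

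We claim that
\[
\widehat\alpha(xr)\le\eta\,\omega(x)\qquad(1\le x\le n).
\]
For $x\le3$ this follows from \eqref{start}. Let $3\le x\le n$, and suppose that the claim holds on $[1,x/2]$. For integers $2\le j\le x$ we then have $\alpha(jr)=\widehat\alpha(jr/2)^2\le\eta^2\omega(j/2)^2$. Apply \eqref{key} with $s=xr$ and the sequence $2r,3r,4r,\dots$. By \eqref{om}, \eqref{start} and \eqref{shift},
\begin{align*}
\widehat\alpha(xr)&\le\widehat H((x-2)r)+D\sum_{2\le j\le x}\psi(\alpha(jr))\,\widehat H((x-j-1)r)\\
&\le C\eta^2\omega(x)+C^2D\eta^{3/2}\sum_{2\le j\le x}\omega(j)\omega(x-j)\ \le\ \eta\,\omega(x).
\end{align*}
The claim follows by induction over the ranges $x\le3\cdot2^k$. At $x=n$ it gives $e^{-n}=\widehat\alpha(t)\le\eta\,\omega(n)<e^{-n}$, a contradiction.
\end{proof}

\begin{proposition}\label{upper}
$H$ is slow and $\alpha\preceq H$.
\end{proposition}

\begin{proof}
We know that $H\to0$. Lemma~\ref{boot} shows that $H>0$ and $t^{-1}\log H(t)\to0$, so $H$ is slow. It also shows that for each $\delta\in(0,1)$ there is $C'_\delta$ with $\psi(\alpha(s))\le C'_\delta H(s)^{1-\delta}$ for all $s\ge0$.

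Let $(t_j)$ be the grid of $H$ of ratio $1/e$. Then $\psi(\alpha(t_j))\le eC'_\delta H(t_{j+1})^{1-\delta}$. Applying \eqref{key} with $r_j=t_{\ell+j}$ gives \eqref{dom} for $F=\alpha$ and $G=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The two inequalities in (a) follow from Propositions~\ref{lower} and~\ref{upper} and Lemma~\ref{abs}(i). By \eqref{lc} they imply, for large $t$,
\[
\alpha(t)^{1+\eps}\le(1+\eps)H(t),\qquad H(t)^{1+\eps}\le(1+\eps)\alpha(t).
\]
Hence $\log\alpha/\log H\to1$. So if one of $\alpha$ and $H$ satisfies \eqref{Reg}, both do. Lemma~\ref{abs}(ii), applied in both directions, gives (b).
\end{proof}

\section{The Nash inequality}

\begin{proof}[Proof of Theorem \ref{C}]
For a non-increasing $\phi:(0,\infty)\to[0,1]$, let $\mathcal N(\phi)$ denote either $\sup_{t>0}t^a\phi(t)$ or $\int_0^\infty t^{a-1}\phi(t)\,dt$. We first show that, for $(G,b)$ as in Lemma~\ref{wpi},
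\begin{equation}\label{equiv}
\mathcal N(G)<\infty\iff\mathcal N(b)<\infty .
\end{equation}
The lemma gives $b\le eG$, which is one direction. For the other, choose $k>0$ with $2^ae^{-k}\le\frac12$. The lemma gives $G(t)\le b(t/(2k))+e^{-k}G(t/2)$. Let $\mathcal N_R$ be $\mathcal N$ restricted to $t\le R$, which is finite. Then $\mathcal N_R(G)\le(2k)^a\mathcal N(b)+\frac12\mathcal N_R(G)$. Rearranging and letting $R\to\infty$ proves \eqref{equiv}.

By homogeneity and optimisation over $s$, \eqref{N} is equivalent to $\sup_ss^a\beta(s)<\infty$. Also $\EE_\mu T_K^a=a\int_0^\infty t^{a-1}h_K(t)\,dt$. In view of \eqref{equiv}, it remains to compare $\beta$ with the $\beta_{K_i}$.

($\Rightarrow$) Let $\gamma=\capa(K)\in(0,1]$ and $f\in\cF_K$. If $\mu(f)\ne0$, the function $1-f/\mu(f)$ is admissible in the definition of $\capa(K)$. So in all cases $\gamma\,\mu(f)^2\le\cE(f)+\Var_\mu f$. Thus $\gamma\|f\|^2\le\cE(f)+2\Var_\mu f$, and
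\[
\beta_K\big((2s+1)/\gamma\big)\le2\beta(s)/\gamma .
\]
Hence $\mathcal N(\beta)<\infty$ implies $\mathcal N(\beta_K)<\infty$.

($\Leftarrow$) Let $f\in\cF$ with $0\le f\le1$, and decompose it as in \eqref{P}. Let $\bar c$ be the point of $[0,1]$ nearest to $c$, and let $\bar v_i=\min(|v_i|,1)$. Then $\bar v_i\in\cF_{K_i}$, $\cE(\bar v_i)\le\cE(v_i)$, and
\[
|f-\bar c|\le\min(|f-c|,1)\le|g|+\sum_i\bar v_i .
\]
For $s\ge1$ this gives
\[
\Var_\mu f\le(m+1)\Big(\|g\|^2+\sum_i\|\bar v_i\|^2\Big)\le(m+1)\Big(\kappa s\,\cE(f)+\sum_i\beta_{K_i}(s)\Big).
\]
So $\beta((m+1)\kappa s)\le(m+1)\sum_i\beta_{K_i}(s)$ for $s\ge1$. Hence $\mathcal N(\beta)$ is finite if every $\mathcal N(\beta_{K_i})$ is.
\end{proof}

\begin{proposition}\label{checkP}
Condition \eqref{P} holds in each of the following cases.
\begin{itemize}
\item[(i)] $m=1$ and $K_1=\{x_0\}$ is a point of positive capacity, such as any point of a regular one-dimensional diffusion.
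\item[(ii)] The form and the open set $\mathtt G$, with $r$-neighbourhood $\mathtt G_r$, satisfy the locality, cutoff and local Poincar\'e hypotheses of \cite[Theorem 3.8]{LLL}, and $K_1=E\setminus\mathtt G_r$, $K_2=\overline{\mathtt G}$.
\item[(iii)] $m=1$, and there are a Borel set $U$ and a constant $C_U$ such that
\[
\min_{c\in\R}\int_U(f-c)^2d\mu\le C_U\,\cE(f)\quad(f\in\cF),\qquad
\inf_{x\in K_1}\int_0^\infty e^{-t}P_t\1_U(x)\,dt>0 .
\]
\end{itemize}
The last condition is automatic if $X$ is Feller, $K_1$ is compact and $U\supset K_1$ is open.
\end{proposition}

\begin{proof}
(i) Take $c=f(x_0)$, $g=0$ and $v_1=f-c$.

(ii) Let $u$ be the cutoff function and $c$ the mean of $f$ on the annulus $\mathtt G_r\setminus\overline{\mathtt G}$. Take $g=0$, $v_1=(f-c)u$ and $v_2=(f-c)(1-u)$. As shown in the proof of that theorem, $v_i\in\cF_{K_i}$ and
\[
\cE(v_i)\le2\cE(f)+\|\Gamma(u,u)\|_\infty\int_{\mathtt G_r\setminus\overline{\mathtt G}}(f-c)^2d\mu .
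\]
The local Poincar\'e inequality bounds this by a constant times $\cE(f)$.

(iii) Let $W=\int_0^\infty e^{-t}P_t\1_U\,dt$. This is a quasi-continuous element of $\cF$ with $0\le W\le1$, and $\cE(W,v)+\langle W,v\rangle=\int_Uv\,d\mu$ for all $v\in\cF$. Let $c$ be a minimising constant and $\phi=f-c$. Writing $\Delta v=v(y)-v(x)$, we have the identity
\[
(\Delta(\phi W))^2=W(x)W(y)(\Delta\phi)^2+\Delta W\,\Delta(\phi^2W).
\]
By \eqref{form},
\[
\cE(\phi W)+\|\phi W\|^2\le\cE(f)+\int_U\phi^2W\,d\mu\le(1+C_U)\,\cE(f).
\]
Let $\delta=\inf_{K_1}W$ and $\chi=\min(1,W/\delta)$. Take $g=\phi\chi$ and $v_1=\phi(1-\chi)\in\cF_{K_1}$. Then $|g|\le|\phi W|/\delta$, and
\[
|\Delta g|\le|\Delta\phi|+\delta^{-1}|\phi(x)\Delta W|\le|\Delta\phi|+\delta^{-1}\big(|\Delta(\phi W)|+|\Delta\phi|\big).
\]
By \eqref{form} again, $\|g\|^2$, $\cE(g)$ and $\cE(v_1)$ are each at most a constant times $\cE(f)$.

For the last assertion, $W$ is then lower semicontinuous, and it is positive on $U$ by right-continuity of paths.
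\end{proof}

\section{Examples and sharpness}

\subsection{An exact constant for heavy-tailed diffusions}

Consider the example of \cite[\S3.3]{LLL}. The generator is $\frac12\Delta+\frac12\nabla V\cdot\nabla$ on $\R^d$, with $V$ smooth and $\mu=e^Vdx$. Assume that $e^{V(x)}$ is proportional to $|x|^{-d-2a}$ for $|x|\ge R$, where $a>0$. Then $\mu(|x|>y)=c_0y^{-2a}$ for $y\ge R$, with some $c_0>0$. We claim that
\begin{equation}\label{cauchy}
\sup_{0\le f\le1}\Var_\mu(P_tf)\sim\frac{c_0}{\Gamma(a+1)}\,(4t)^{-a}.
\end{equation}

Let $K$ be the closed ball of radius $R$. Outside $K$, $|X|$ is a Bessel process of dimension $-2a$. Started at $y$, such a process hits $0$ at a time distributed as $y^2/(2Z)$, where $Z$ has the Gamma$(a+1)$ law \cite{GY}. Let $S$ be independent of $X$ and distributed as $R^2/(2Z)$. By the strong Markov property of the Bessel process at level $R$,
\[
\PP_\mu\big(|X_0|>R,\ T_K+S>t\big)=c_0\,\EE\big[\max(R^2,2tZ)^{-a}\big]\sim c_0(2t)^{-a}\,\EE Z^{-a}=\frac{c_0(2t)^{-a}}{\Gamma(a+1)} .
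\]
Since $\PP(S>t)=O(t^{-a-1})$, the function $h_K(t)$ has the same asymptotics.

The Poincar\'e inequality on a larger ball gives \eqref{P}, by Proposition~\ref{checkP}(iii). So Theorem~\ref{C} gives \eqref{N}, and in particular $\alpha\to0$. Theorem~\ref{A} rules out a spectral gap. Theorem~\ref{B}(b) then gives $\alpha(2t)\sim h_K(2t)$, which is \eqref{cauchy}.

Here \eqref{N} holds although $\EE_\mu T_K^a=\infty$. So the first implication in \eqref{old} misses the true exponent, and the second is false with $\eps=0$. For measures of this type the exponent can also be obtained from weighted inequalities \cite{CGGR}; Theorem~\ref{B} supplies the limit and its value.

\subsection{The hypotheses of Theorem \ref{B}}\label{ex2}

The two-state chain with unit rates has $\alpha(t)=\frac14e^{-2t}$ and $H_{1/3}(t)=\frac12e^{-t}$. So Theorem~\ref{B} can fail when there is a spectral gap, and Theorem~\ref{A} needs a dilation of time.

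To see that \eqref{Reg} cannot be omitted, consider the chain on $\{0,1,2,\dots\}$ that jumps from $j\ge1$ to $0$ at rate $1/j$, and from $0$ to $j$ at rate $\pi_j/j$. Here $\pi_0=1$ and $0<\pi_j\le4^{-j}$, and $\mu$ is proportional to $\pi$. The chain is irreducible and positive recurrent, so $\alpha\to0$. The test functions $\1_{\{j\}}$ show that it has no spectral gap. Since $\mu(0)\ge3/4$, we have $H_{1/3}=h_{\{0\}}$.

Consider the chain restricted to $\{0,\dots,n\}$. For nonzero $f$ with $f(0)=0$,
\[
\cE(f)=\sum_{j=1}^n\frac{\mu(j)f(j)^2}j\ge\frac1n\|f\|^2\ge\frac1n\Var_\mu f,
\]
and the two inequalities cannot both be equalities. So its spectral gap exceeds $1/n$, while its hitting tail is at least $\mu(n)e^{-t/n}$. Hence there is $s_n\ge n$ with $\alpha(s_n)<h_{\{0\}}(s_n)/n$ for the restricted chain.

As $\sum_{j>n}\pi_j\to0$, the law of the stationary infinite chain on $[0,s_n]$ converges in total variation to that of the restricted chain. Choosing the $\pi_j$ successively small enough therefore preserves all these strict inequalities. The resulting chain has $\liminf\alpha/H_{1/3}=0$.

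\subsection{Hitting times are more precise than comparison of forms}\label{ex3}

The following example is in the spirit of \cite{Koz,DP}. On $\{0,\dots,n\}$ let $\mu(j)=\mu(0)4^{-j}$. For $j\ge1$ put $\lambda_j=(n+1-j)/n$ and $c_j=\mu(j)\lambda_j$. Define
\[
\cE^{\rm star}(f)=\sum_{j=1}^nc_j(f(j)-f(0))^2,\qquad\cE^{\rm path}(f)=\sum_{j=1}^nc_j(f(j)-f(j-1))^2 .
\]
Let $x_j$ and $y_j$ be the square roots of the $j$th terms of these sums, and let $x_0=0$. Since $c_{j+1}\le c_j/4$, we have $|x_j-y_j|\le x_{j-1}/2$. Hence
\[
\tfrac14\cE^{\rm star}\le\cE^{\rm path}\le\tfrac94\cE^{\rm star}.
\]
For both chains $H_{1/3}=h_{\{0\}}$. For the star,
\[
h_{\{0\}}(n\log8)\le\sum_{j=1}^n4^{-j}8^{-(n+1-j)}\le4^{-n}.
\]

For the path, start at $n-k$ with $k=\lfloor\sqrt n\rfloor$. For $1\le j\le n-k$, consider the total time spent at $j$ before the first jump to $j-1$. These times are independent and exponential with rates $\lambda_j$. Their sum is at most $T_{\{0\}}$, has mean $\sim\frac12n\log n$, and has variance at most $n^2/k$. By Chebyshev's inequality, $h_{\{0\}}(\frac13n\log n)\ge\frac38\,4^{k-n}$ for large $n$. Theorem~\ref{A} now gives
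\[
\alpha^{\rm star}(7n\log8)\le81\cdot4^{-n},\qquad\alpha^{\rm path}\big(\tfrac1{27}n\log n\big)\ge\tfrac1{40}\,4^{k-n}.
\]
So no constant $C$ satisfies $\alpha^{\rm path}(Ct)\le C\alpha^{\rm star}(t)$ for all $n$ and $t$. Knowing the Dirichlet form up to a constant factor therefore does not determine $\alpha$ up to constants in time and value. By Theorem~\ref{A}, knowing the hitting tails does.

\end{document}
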